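# Collapse in coupled nonlinear Schrödinger equations: Necessary and sufficient conditions and dynamics at the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which particle numbers allow collapse in two-dimensional systems of coupled nonlinear Schrödinger equations. The dispersion coefficients, the symmetric interaction matrix and the smooth, at most quadratic traps are arbitrary. The criterion does not depend on the traps and includes the threshold itself. When the threshold involves all the species, we show that the gradient of a collapsing solution grows either like $t^{-1}$ or at least like $t^{-2}$, where $t$ is the time to collapse. Attractive mixtures always follow the first law. We exhibit a harmonically trapped mixture of three species that collapses at threshold with rate exactly $t^{-2}$.

## 1. Introduction

The cubic nonlinear Schrödinger (NLS) equation describes the collapse of optical beams and of attractive Bose–Einstein condensates. In two dimensions the scalar problem has a sharp answer. Solutions with less mass than the Townes soliton are global [1]. At that mass there is, up to symmetries, exactly one collapsing solution in $H^1$, and its gradient grows like $t^{-1}$ [2]. A lens transform carries this picture over to isotropic harmonic traps [3]. In other potentials and in inhomogeneous media, threshold solutions were constructed in [4,5,6] by linearizing about the soliton.

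Mixtures such as heteronuclear condensates and boson–fermion gases are described by the system

$$
i\partial_t\psi_k=-\frac{\lambda_k}{2}\Delta\psi_k+V_k\psi_k+G_k(\psi)\psi_k,\qquad G_k(\psi)=\sum_l g_{kl}|\psi_l|^2, \tag{1}
$$

on $\mathbb R^D$, with $k=1,\dots,M$, $\lambda_k>0$ and $g$ real and symmetric. We take the $V_k$ real and smooth, with bounded derivatives of every order $\ge2$. This covers $V_k=\frac12\omega_k^2|x|^2$, as well as anisotropic, displaced or absent traps.

Vekslerchik, Prytula and Pérez-García [7] gave sufficient conditions for collapse and for global existence in (1), with a gap between the two. Sharp thresholds for equal dispersions appear in [8,9]. Minimal mass collapse has been classified for a particular system with equal dispersions and no potential [10]. In the same setting of equal dispersions and no potential, copositivity of $g$ characterizes global existence for all data [11]. For the stationary problem with two attractive species, the critical surface has been studied in [12,13]. For the scalar equation, negative energy is now known to force collapse without any moment condition [14].

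Three features place the threshold problem for (1) outside these works. There are $M$ conserved particle numbers, so the threshold is a hypersurface. The lens transform is lost unless all the $\lambda_k\omega_k^2$ agree. Finally, for general $g$ the ground states may be nonradial (compare [15]) or may involve only some of the species, and no general uniqueness or nondegeneracy theorem is available.

Here we solve the threshold problem for $D=2$. For particle numbers $N\in(0,\infty)^M$ let

$$
\kappa(N)=\sup\left\{\frac{-\sum_{k,l}g_{kl}\int|u_k|^2|u_l|^2}{\sum_k\lambda_k\int|\nabla u_k|^2}:\ 0\ne u\in H^1,\ \int|u_k|^2\le N_k\right\}. \tag{2}
$$

We prove the following.

* A collapsing solution with particle numbers $N$ exists **if and only if** $\kappa(N)\ge1$ (Theorem 2). The substantial case is $\kappa(N)=1$, where every ground state generates a collapse at every point (Theorem 1).
* If the threshold involves all the species, a threshold collapse has either rate $t^{-1}$ and a ground state profile, or rate at least $t^{-2}$. The second case is impossible for attractive mixtures (Theorem 3).
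* The rate $t^{-2}$ does occur, in harmonic traps (Theorem 4 and the Example).

As far as we know, the last phenomenon is new. The anomalous scalar rates of [16,17] require a second nonlinearity or several bubbles.

We borrow Merle's compactness scheme [18], Banica's Cauchy–Schwarz inequality [19] and the flat regular profiles of Bourgain and Wang [20]. The concentration argument in Sec. 6.1 follows [2,19,21]. Our main device is to apply Banica's inequality after the pseudo-conformal change of variables. It shows that the rescaled densities travel only a short distance, so the constructions need no linearization about a ground state.

Sec. 2 collects the moment equations and Sec. 3 the properties of ground states. Collapsing solutions are built in Sec. 4, and Sec. 5 treats global solutions. The rates at threshold are the subject of Sec. 6, and Sec. 7 concludes.

## 2. Moment equations

### 2.1. Definition and evolution of the moments

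We write $\|\cdot\|$ for the $L^2$ norm, $j(f)=\operatorname{Im}(\bar f\nabla f)$ and $u^\sharp=(|u_1|,\dots,|u_M|)$. On $\Sigma=\{u\in H^1:|x|u\in L^2\}$ define

$$
K=\sum_k\lambda_k\|\nabla u_k\|^2,\qquad P=\sum_{k,l}g_{kl}\int|u_k|^2|u_l|^2,\qquad E=\tfrac12(K+P),\qquad \mathcal H=E+\sum_k\int V_k|u_k|^2,
$$

$$
R_k=\int x|u_k|^2,\qquad \mathcal I=\sum_k\lambda_k^{-1}\|xu_k\|^2,\qquad J=\sum_k\int x\cdot j(u_k).
$$

We use the standard local theory for $D=2,3$ [22,23], whose proofs apply to (1) because its linear part is diagonal.

* The problem is locally well posed in $\Sigma$. It conserves $N_k=\|\psi_k\|^2$ and $\mathcal H$, and a solution continues as long as $K$ stays bounded.
* Schwartz data give solutions that are smooth in $t$ with values in the Schwartz class.
* If solutions are bounded in $\Sigma$ on a compact interval and converge in $L^2$ at one time, they converge in $L^2$ to a solution on the whole interval.

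A solution *collapses* if its maximal interval has a finite endpoint. By time translation and reversal we may put this endpoint at $t=0$ and approach it from $t>0$.

Solutions satisfy

$$
\partial_t|\psi_k|^2+\lambda_k\operatorname{div}j(\psi_k)=0, \tag{3}
$$

$$
\begin{aligned}
\dot{\mathcal I}&=2J, & \dot J&=K+\tfrac D2P-\sum_k\int x\cdot\nabla V_k\,|\psi_k|^2,\\
\dot E&=-\sum_k\lambda_k\int\nabla V_k\cdot j(\psi_k), & \frac d{dt}\sum_k\int j(\psi_k)&=-\sum_k\int\nabla V_k\,|\psi_k|^2 .
\end{aligned} \tag{4}
$$

From now on $D=2$, except in Sec. 5.2. The dilation $\ell u(\ell x)$ then preserves the $N_k$ and multiplies $K$ and $P$ by $\ell^2$. Put $\mathcal A(N)=\{u\in H^1:\|u_k\|^2\le N_k\}$. The function $\kappa$ is finite and nonnegative, and $\kappa(cN)=c\kappa(N)$.

Suppose $\kappa(N)\le1$, so that $E\ge0$ on $\mathcal A(N)$. For $u\in\mathcal A(N)$ both terms in

$$
E(u)=E(u^\sharp)+\frac12\sum_k\lambda_k\int\frac{|j(u_k)|^2}{|u_k|^2}
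$$

are nonnegative. Hence, for real vector fields $b_k$, we have Banica's inequality

$$
\Big|\sum_k\int b_k\cdot j(u_k)\Big|\le\sqrt{2E(u)}\,\Big(\sum_k\lambda_k^{-1}\|b_ku_k\|^2\Big)^{1/2}. \tag{5}
$$

Along a solution, $E\le C(1+\mathcal I)$ by conservation of $\mathcal H$, and $|\dot{\mathcal I}|\le C\sqrt{E\mathcal I}$ by (5). So **$E$ and $\mathcal I$ are bounded on bounded time intervals** when $\kappa(N)\le1$. This assumption is kept in Secs. 2.2 and 2.3.

### 2.2. Equations in the frame of the centroid

Let $m=\sum N_k/\lambda_k$ and $X=m^{-1}\sum R_k(\psi)/\lambda_k$, and put

$$
u_k(t,x)=e^{-i\dot X\cdot x/\lambda_k}\psi_k(t,x+X).
$$

Then $\sum R_k(u)/\lambda_k=0$. Define the width, the internal energy and the dipole energy by

$$
\sigma^2=\mathcal I(u)=\mathcal I(\psi)-m|X|^2,\qquad e=E(u)=E(\psi)-\tfrac m2|\dot X|^2,\qquad W=\sum_k\nabla V_k(X)\cdot R_k(u).
$$

Here $\sigma^2$ is the minimum of $\mathcal I$ over translations of $\psi$. Likewise $e$ is the minimum of $E$ over the boosts $e^{-ib\cdot x/\lambda_k}\psi_k$.

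By (4),

$$
\dot e=-\sum_k\lambda_k\int\nabla V_k(x+X)\cdot j(u_k),\qquad (\sigma^2)''=4e-2\sum_k\int x\cdot\nabla V_k(x+X)|u_k|^2 .
$$

Also $\dot R_k(u)=\lambda_k\int j(u_k)$ and $\sigma\dot\sigma=J(u)$. Expanding $\nabla V_k$ about $X$ and using (5), we find

$$
\dot\sigma^2\le2e,\qquad (\sigma^2)''=4e-2W+O(\sigma^2),\qquad \dot e=-\sum_k\nabla V_k(X)\cdot\dot R_k(u)+O(\sigma\sqrt e). \tag{6}
$$

With $|R|=\max_k|R_k|$, the last relation gives

$$
\Big|\frac d{dt}(e+W)\Big|\le C\big(\sigma\sqrt e+|\dot X|\,|R(u)|\big). \tag{7}
$$

### 2.3. Equations for the rescaled solution

For $t>0$ and $\Phi\in\Sigma$ put

$$
\tilde\Phi_k=e^{-i|x|^2/(2\lambda_kt)}\Phi_k,\qquad v(y)=t\,\tilde\Phi(ty).
$$

The conformal energy is

$$
\mathcal C(t,\Phi)=t^2E(\Phi)-tJ(\Phi)+\tfrac12\mathcal I(\Phi)=t^2E(\tilde\Phi)=E(v).
$$

By (4), every solution satisfies

$$
\frac d{dt}\mathcal C(t,\psi)=\mathcal B(t,\psi),\qquad \mathcal B(t,\Phi)=-t^2\sum_k\lambda_k\int\nabla V_k\cdot j(\tilde\Phi_k). \tag{8}
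$$

The functional $\mathcal B$ is a quadratic form in $\Phi$. For $\Phi\in\mathcal A(N)$, (5) gives

$$
|\mathcal B(t,\Phi)|\le Ct\sqrt{\mathcal C(t,\Phi)}\;\|(1+|x|)\Phi\|. \tag{9}
$$

Now let $\Phi(t)\in\mathcal A(N)$ satisfy (3) with a right-hand side $s_k$. If $|\nabla\phi(y)|\le C(1+|y|)$, then

$$
\frac d{dt}\int\phi|v_k|^2=\frac{\lambda_k}{t^2}\int\nabla\phi\cdot j(v_k)+\int\phi(x/t)s_k .
$$

Therefore

$$
\Big|\frac d{dt}\int\phi|v_k|^2\Big|\le\frac{C\sqrt{E(v)}}{t^2}\,\|v_k\nabla\phi\|+\int|\phi(x/t)s_k|. \tag{10}
$$

We measure the distance between densities by

$$
\mathrm d(v,w)=\max_k\ \sup_{\|\phi\|_{W^{1,\infty}}\le1}\Big|\int\phi\,(|v_k|^2-|w_k|^2)\Big|.
$$

## 3. Ground states

**Definition.** The vector $N$ is *critical* if $\kappa(N)=1$. A *ground state* is then a nonzero $Q\in\mathcal A(N)$ with $Q_k\ge0$ and $E(Q)=0$. A critical $N$ is *irreducible* if no ground state has a vanishing component.

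Throughout this section $N$ is critical.

### 3.1. General matrices

**(G1)** *Each nonzero component of a ground state is smooth, positive and exponentially decaying, and has $\|Q_k\|^2=N_k$. It solves*

$$
-\tfrac{\lambda_k}2\Delta Q_k+G_k(Q)Q_k+\mu_kQ_k=0,\qquad\mu_k>0. \tag{11}
$$

Since $Q$ minimizes $E$ on $\mathcal A(N)$, (11) holds with $\mu_k\ge0$, and $\mu_k=0$ if $\|Q_k\|^2<N_k$. Elliptic regularity and the strong maximum principle show that $Q_k$ is smooth and positive and tends to zero at infinity.

Suppose $\mu_k=0$. Then $f=\log Q_k$ satisfies $\Delta f+|\nabla f|^2=2G_k(Q)/\lambda_k\in L^1$. Test this equation with $\chi(x/r)^2$, where $\chi$ is a cutoff. As $\|\nabla[\chi(\cdot/r)]\|$ does not depend on $r$, we get $\nabla f\in L^2$. The mean of $f$ over the circle of radius $r\ge1$ is then at least $-C-C\sqrt{\log r}$. Jensen's inequality gives $\int e^{2f}=\infty$, which is false. So $\mu_k>0$, and exponential decay follows by comparison.

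**(G2)** *Let $u^n\in\mathcal A(N)$ be nonnegative, with $K(u^n)=1$ and $E(u^n)\to0$. After translations, a subsequence converges weakly in $H^1$ to a ground state. If $N$ is irreducible, the convergence is strong. In particular, ground states exist.*

We have $P(u^n)\to-1$, so $u^n$ does not tend to zero in $L^4$. By Lieb's lemma [24], translates of a subsequence converge weakly and almost everywhere to some $Q\ne0$. The Brezis–Lieb lemma [25] gives

$$
E(u^n)=E(Q)+E(u^n-Q)+o(1),\qquad u^n-Q\in\mathcal A\big((1+o(1))N\big).
$$

Thus $E(u^n-Q)\ge-o(1)$, and $E(Q)=0$.

If $N$ is irreducible, (G1) shows that no mass is lost. The convergence then holds in $L^2$ and $L^4$, and $K(Q)=-P(Q)=1$ makes it strong in $H^1$. For existence, take the moduli of a maximizing sequence in (2) and dilate them so that $K=1$.

**(G3)** *Let $N$ be irreducible. Let $u^n$ have particle numbers $N$, with $E(u^n)$ and $\mathcal I(u^n)$ bounded and $K(u^n)\to\infty$. Along a subsequence there is a point $a$ such that $|u^n_k|^2\rightharpoonup N_k\delta_a$ and $R_k(u^n)\to N_ka$ for all $k$.*

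Indeed, $K(u^{n\sharp})\ge-P(u^n)=K(u^n)-2E(u^n)\to\infty$. Apply (G2) to the dilates of $u^{n\sharp}$ with $K=1$. It shows that all but $o(1)$ of the mass of $u^n$ lies within $o(1)$ of a point $a_n$. The bound on $\mathcal I$ keeps $a_n$ bounded and gives the convergence of first moments.

**(G4)** *For each ground state $Q$ there are $\varepsilon_0,C>0$ such that $v\in\mathcal A(N)$ and $\mathrm d(v,Q)\le\varepsilon_0$ imply $K(v)\le4E(v)+C$. If $v^n\in\mathcal A(N)$, $\mathrm d(v^n,Q)\to0$, $E(v^n)\to0$ and $\mathcal I(v^n)$ is bounded, then $v^{n\sharp}\to Q$ in $H^1$ and $K(v^n)\to K(Q)$.*

Summing the Gagliardo–Nirenberg inequality over squares of side $r$ gives

$$
\|v\|_{L^4}^4\le C\sup_a\|v\|^2_{L^2(|y-a|<r)}\big(\|\nabla v\|^2+r^{-2}\|v\|^2\big).
$$

Choose $r$ so that $Q$ has little mass in every disc of radius $2r$. For small $\varepsilon_0$, $v$ then has little mass in every disc of radius $r$. So $|P(v)|\le\frac12K(v)+C$, which is the first claim.

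In the second claim, $v^{n\sharp}$ is bounded in $\Sigma$ and hence precompact in $L^2\cap L^4$. Its limit must be $Q$. Both $K(v^n)$ and $K(v^{n\sharp})$ then tend to $-P(Q)=K(Q)$.

### 3.2. Attractive mixtures

**Definition.** The mixture is *attractive* if $g_{kl}\le0$ for $k\ne l$ and the graph with edges $\{k\ne l:g_{kl}<0\}$ is connected. The diagonal entries are unrestricted.

We assume this in the present subsection, and we use the following form of the strong maximum principle. Let $w_k\ge0$ solve

$$
-\Delta w_k+c_kw_k=\sum_{l\ne k}c_{kl}w_l
$$

in an open half-plane. Suppose the coefficients are bounded, $c_{kl}\ge0$, and $c_{kl}>0$ on the edges of the graph. Then either all the $w_k$ vanish identically or all are positive.

**(A1)** *$N$ is irreducible.*

Otherwise some ground state has a component $Q_k=0$ adjacent to a nonzero one. Then $G_k(Q)\le0$ and $G_k(Q)\not\equiv0$. In two dimensions such a potential has a bound state $w$. Inserting a small multiple of $w$ as the $k$th component makes $E$ negative on $\mathcal A(N)$, which is impossible.

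**(A2)** *The components of a ground state are radial about a common point.*

We use polarization as in [26]. Let $H$ be a half-plane that carries half the mass of $Q_1$, and let $x\mapsto x'$ be the reflection in its boundary. Define $Q_k^H$ as the larger of $Q_k(x),Q_k(x')$ on $H$, and as the smaller off $H$.

This preserves $\|Q_k\|$, $\|Q_k\|_{L^4}$ and $\|\nabla Q_k\|$, and does not decrease any $\int Q_k^2Q_l^2$. So $Q^H$ is a ground state and all the terms $g_{kl}\int Q_k^2Q_l^2$ are unchanged. Multiplying (11) by $Q_k$ shows that the $\mu_k$ are unchanged too.

The functions $w_k=Q_k^H(x)-Q_k^H(x')=|Q_k(x)-Q_k(x')|$ therefore solve a system of the above type in $H$. By the choice of $H$, $w_1$ has a zero there. Hence all $w_k$ vanish. So $Q$ has a symmetry axis in every direction, and all these axes pass through the centroid of $Q_1$.

**(A3)** *If $u\in\Sigma$ has particle numbers $N$ and $\sum R_k(u)/\lambda_k=0$, then*

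$$
|R(u)|\le C\,\mathcal I(u)\sqrt{E(u)}. \tag{12}
$$

*Step 1.* Let $Q$ be a ground state centered at the origin. On real $d\in H^1$ that are odd in $x_1$, consider

$$
\mathcal L(d)=\sum_k\int\Big[\tfrac{\lambda_k}2|\nabla d_k|^2+(G_k(Q)+\mu_k)d_k^2\Big]+2\sum_{k,l}g_{kl}\int Q_kQ_ld_kd_l .
$$

This is the second variation at a constrained minimum, and odd functions are tangent to the constraints. So $\mathcal L\ge0$.

If $\mathcal L(d)=0$, the same holds for $\operatorname{sgn}(x_1)d^\sharp$. Then $d^\sharp$ solves the linearized system in $x_1>0$. By the maximum principle, either $d=0$ or no $d_k$ has a zero there. The kernel is therefore at most one-dimensional, and it is spanned by $\partial_1Q$.

Since $\mu_k>0$, $\mathcal L$ is a positive definite form plus a weakly continuous one. Consequently $\mathcal L(d)\ge c\|d\|_{H^1}^2$ for odd $d\perp\partial_1Q$.

*Step 2.* Inequality (12) is dilation invariant, and we may replace $u$ by $u^\sharp$. So assume $u\ge0$ and $K(u)=1$. The uncertainty principle gives $\mathcal I\ge c$, and thus $|R|\le C\sqrt{\mathcal I}\le C\mathcal I$.

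If (12) fails, it therefore fails along a sequence with $E(u^n)\to0$. By (G2), (A1) and (A2), a subsequence of translates $w^n=u^n(\cdot+a_n)$ converges in $H^1$ to a radial ground state $Q$. Moreover $|a_n|\le C\sqrt{\mathcal I(u^n)}$. After changing $a_n$ by $o(1)$ we have $w^n\perp\partial_1Q$.

Split $w^n=p+d$ into its even and odd parts in $x_1$. Then $p\to Q$, $d\to0$ and $d\perp\partial_1Q$. Odd terms integrate to zero, so

$$
E(w^n)=E(p)+\mathcal L(d)-\sum_k\mu_k\|d_k\|^2+o(\|d\|^2_{H^1}).
$$

Let $\theta_k=\|d_k\|^2/\|p_k\|^2$. The function with components $\sqrt{1+\theta_k}\,p_k$ has particle numbers $N$, so its energy is nonnegative:

$$
0\le E(p)+\sum_k\theta_k\Big(\tfrac{\lambda_k}2\|\nabla p_k\|^2+\int G_k(p)p_k^2\Big)+O(|\theta|^2).
$$

By (11), the bracket tends to $-\mu_kN_k$. Hence $E(w^n)\ge\mathcal L(d)-o(\|d\|_{H^1}^2)$, and Step 1 gives $\|d\|\le C\sqrt{E(u^n)}$. It follows that

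$$
\Big|\int x_1(w_k^n)^2\Big|=2\Big|\int x_1p_kd_k\Big|\le C\sqrt{\mathcal I(u^n)E(u^n)} .
$$

The first coordinate of $R_k(u^n)$ is thus $N_ka_{n,1}+O(\sqrt{\mathcal IE})$. The condition $\sum R_k/\lambda_k=0$ forces $a_{n,1}=O(\sqrt{\mathcal IE})$. The second coordinate is treated in the same way. Since $\mathcal I\ge c$, (12) holds along the subsequence, a contradiction.

## 4. Conditions for blow-up

### 4.1. Case $\kappa(N)>1$

There is a real $u\in C_c^\infty\cap\mathcal A(N)$ with $E(u)<0$. Add the missing mass of each component as a bump with disjoint support, so wide that $E$ stays negative.

The data $\ell u(\ell x)$ have particle numbers $N$ and $J=0$. As $\ell\to\infty$, $\mathcal I\to0$ and $\mathcal H\to-\infty$. By (4),

$$
\ddot{\mathcal I}\le4\mathcal H+C(1+\mathcal I).
$$

For large $\ell$ this keeps $\mathcal I\le1$ and $\ddot{\mathcal I}\le-1$. Since $\mathcal I$ is positive, the solution collapses.

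### 4.2. Case $\kappa(N)=1$

Fix a ground state $Q$ and a point $x_0$, and let $S=\{k:Q_k\ne0\}$. By (G1), $Q$ carries exactly the mass $N_k$ for $k\in S$. The other species must also be present.

For $l\notin S$ choose $z^0_l\in C_c^\infty(\mathbb R^2\setminus\{x_0\})$ with $\|z_l^0\|^2=N_l$. Put $z_k^0=0$ for $k\in S$. Our class of potentials is invariant under translations and dilations, so we may assume $x_0=0$ and $z^0=0$ for $|x|<3$.

Let $z$ be the solution of (1) with $z(0)=z^0$. Then $z_k\equiv0$ for $k\in S$. The derivative of the conformal energy at $z$ is $\mathcal C'(t,z)\Phi=2\operatorname{Re}\sum\int\bar Z_k\Phi_k$, where

$$
Z_k=-\tfrac{\lambda_k}2\big(t\nabla-ix/\lambda_k\big)^2z_k+t^2G_k(z)z_k .
$$

For small $t$, both $z$ and $Z$ are bounded in the Schwartz class. By (1), all their derivatives vanish at $t=0$ for $|x|<3$. In particular $|z|+|Z|\le Ct^4$ for $|x|\le2$.

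Take $t_n\downarrow0$ and let $\psi^n$ solve (1) with

$$
\psi_k^n(t_n)=z_k(t_n)+t_n^{-1}e^{i|x|^2/(2\lambda_kt_n)}Q_k(x/t_n).
$$

Its particle numbers are $N$. Put $\Phi=\psi^n-z$ and define $v$ as in Sec. 2.3, so that $v(t_n)=Q$. Consider an interval $[t_n,t_*]\subset[t_n,\tau]$ on which

$$
E(v)\le t^2,\qquad \mathcal I(v)\le\mathcal I(Q)+1,\qquad K(v)\le t^{-2},\qquad \|v_l\|\le t\quad(l\notin S). \tag{13}
$$

For small $\tau$ these bounds hold strictly at $t_n$, and they imply $v\in\mathcal A(N)$. We now improve them, with constants independent of $n$ and $\tau$.

*Step 1. The two parts interact weakly.* Let $f=\Phi^\sharp$. By (13), $E(f)\le1$ and $\|f\|_{L^2(|x|>1)}\le Ct$. Take smooth $0\le\chi_0,\chi_1\le1$ with $\chi_0^2+\chi_1^2=1$, where $\chi_1=0$ for $|x|\le1$ and $\chi_1=1$ for $|x|\ge2$. Localizing $K$, and using $1-\chi_0^4\le2\chi_1^2$ and $E(\chi_0f)\ge0$, we obtain

$$
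2\ge2E(f)\ge K(\chi_1f)-Ct^2-C\int\chi_1^2|f|^4 .
$$

The embedding $W^{1,1}\subset L^2$ gives

$$
\int\chi_1^2f_k^4\le C\|\nabla(\chi_1f_k^2)\|_{L^1}^2\le Ct^2\big(K(\chi_1f)+1\big).
$$

For small $\tau$ it follows that $K(\chi_1f)\le C$. Hence $\int_{|x|>2}(|\Phi|^2+|\Phi|^4)\le Ct^2$. On the whole plane, (13) gives $\int|\Phi|^3\le Ct^{-2}$. Using the smallness of $z$ and $Z$ on $|x|\le2$, we conclude that

$$
\int(1+|x|^2)\big(|z|+|Z|\big)\big(|\Phi|^2+|\Phi|^3\big)\le Ct^2. \tag{14}
$$

*Step 2. The conformal energy.* Define

$$
\mathcal C_{\rm rel}=\mathcal C(t,\psi^n)-\mathcal C(t,z)-\mathcal C'(t,z)\Phi .
$$

The functional $\mathcal C$ is a quadratic form plus $t^2P/2$. By (14),

$$
\mathcal C_{\rm rel}=E(v)+O\Big(t^2\int|z|^2|\Phi|^2+|z||\Phi|^3\Big)=E(v)+O(t^4).
$$

Write (1) as $\partial_t\psi=F(\psi)$. Equation (8) is the identity $\partial_t\mathcal C+\mathcal C'F=\mathcal B$ on Schwartz functions. Differentiate this identity at $z$ in the direction $\Phi$. Every resulting term pairs $\Phi$ with a Schwartz function, so the result extends to $\Phi\in\Sigma$. It yields

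$$
\frac d{dt}\big[\mathcal C'(t,z)\Phi\big]=\mathcal B'(t,z)\Phi+\mathcal C'(t,z)\mathcal R,\qquad \mathcal R=F(z+\Phi)-F(z)-F'(z)\Phi .
$$

Here $|\mathcal R|\le C(|z||\Phi|^2+|\Phi|^3)$. Since $\mathcal B$ is quadratic,

$$
\dot{\mathcal C}_{\rm rel}=\mathcal B(t,\Phi)-\mathcal C'(t,z)\mathcal R .
$$

By (9), (13) and (14), this is $O(t^2)$. As $E(v(t_n))=0$, we get

$$
E(v)\le Ct^3. \tag{15}
$$

*Step 3. The densities.* The function $\Phi_k$ satisfies (3) with the source

$$
s_k=2\operatorname{Im}\big[\bar\Phi_kz_k\big(G_k(\psi^n)-G_k(z)\big)\big].
$$

By (14), $\int(1+|x|^2)|s_k|\le Ct^2$. By (15), the coefficient in (10) is at most $Ct^{-1/2}$, **which is integrable at $t=0$**. Apply (10) with $\phi=1$, with $\phi=|y|^2$ and with $\|\phi\|_{W^{1,\infty}}\le1$. This gives

$$
\|v_l\|^2\le Ct^3\ \ (l\notin S),\qquad \big|\|yv_k\|^2-\|yQ_k\|^2\big|\le C\sqrt t,\qquad \mathrm d(v,Q)\le C\sqrt t. \tag{16}
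$$

For small $\tau$, (G4) now gives $K(v)\le C$. All the bounds in (13) have been strictly improved. So $\psi^n$ exists and satisfies these estimates on $[t_n,\tau]$, with $\tau$ independent of $n$.

*Step 4. The species outside $S$.* Setting the components $l\notin S$ of $v$ to zero leaves a function of nonnegative energy. Also

$$
\int|v|^2|v_l|^2\le\|v\|_{L^4}^2\|v_l\|_{L^4}^2\le C\|v_l\|\,\|\nabla v_l\| .
$$

Hence

$$
\sum_{l\notin S}\|\nabla v_l\|^2\le CE(v)+C\sum_{l\notin S}\|v_l\|\,\|\nabla v_l\|,
$$

and so $\|\nabla v_l\|^2\le Ct^3$. Since $\|\nabla\Phi_l\|\le t^{-1}\|\nabla v_l\|+C\|yv_l\|$, (16) gives $\|\Phi_l\|_\Sigma\le Ct^{1/4}$.

*Step 5. The limit.* The sequence $\psi^n(\tau)$ is bounded in $\Sigma$, so a subsequence converges in $L^2$. By the local theory, it converges on each $[t,\tau]$ to a solution $\psi$ on $(0,\tau]$, with particle numbers exactly $N$.

The upper bounds on $E(v)$, $\mathcal I(v)$, $\mathrm d(v,Q)$ and $\|\Phi_l\|_\Sigma$ pass to the limit. By (G4), $v^\sharp(t)\to Q$ in $H^1$ and $K(v(t))\to K(Q)$ as $t\downarrow0$. Finally,

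$$
t^2K(\Phi)=K(v)+2tJ(v)+t^2\mathcal I(v).
$$

This establishes the following result.

**Theorem 1.** *Let $D=2$ and $\kappa(N)=1$. Let $Q$ be any ground state, $S=\{k:Q_k\neq0\}$ and $x_0\in\mathbb R^2$. For $l\notin S$, let $z_l^0\in C_c^\infty(\mathbb R^2\setminus\{x_0\})$ have mass $N_l$. Then (1) has a solution on some $(0,\tau]$ with particle numbers $N$ such that, as $t\downarrow0$,*

$$
t^2K(\psi(t))\to K(Q),\qquad t|\psi_k(t,x_0+t\,\cdot)|\to Q_k\ \text{ in }H^1\quad(k\in S),\qquad \psi_l(t)\to z_l^0\ \text{ in }\Sigma\quad(l\notin S).
$$

## 5. Global in time solutions

### 5.1. $D=2$

If $\kappa(N)<1$, then $(1-\kappa)K\le2E$, and $E$ is bounded on bounded intervals by Sec. 2.1. So the solution is global. If all $V_k\ge0$, then $K\le2\mathcal H/(1-\kappa)$ for all times. Together with Sec. 4, this gives the exact criterion.

**Theorem 2.** *Let $D=2$, and let $M$, $\lambda_k$, $g$ and $V_k$ be arbitrary as in (1). Every solution in $\Sigma$ with particle numbers $N$ is global if and only if $\kappa(N)<1$.*

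**Remark.** In the notation of [7], the Gagliardo–Nirenberg inequality gives $\kappa(N)\le g_*MC^{(2)}_{GN}\mathcal N/\lambda_{\min}$. The two-dimensional condition of [7], taken with strict inequality, is therefore a special case. Equality cannot be allowed in general, as $M=1$ already shows.

Also, $\kappa\equiv0$ exactly when $g$ is *copositive*, that is, when $\sum g_{kl}\xi_k\xi_l\ge0$ for all $\xi\ge0$. To see this, test (2) with $u_k=\sqrt{\xi_k}f$. So the matrices that permit collapse are precisely those that are not copositive.

### 5.2. $D=3$

For completeness we record the three-dimensional counterpart. It is a routine adaptation of the scalar argument [27]. Let $V_k=\frac12\omega_k^2|x|^2$.

If $g$ is copositive, then $K\le2\mathcal H$ and all solutions are global. Otherwise put

$$
\Theta=\sup_{0\ne u\in\mathcal A(N)}\frac{-P}{K^{3/2}}>0,\qquad \mathcal H_*=\frac2{27\Theta^2},
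$$

and suppose $\mathcal H<\mathcal H_*$. The inequality $2\mathcal H\ge K-\Theta K^{3/2}$ prevents $K$ from taking the value $6\mathcal H_*$. Below that value the solution is global. Above it, (4) gives

$$
\ddot{\mathcal I}\le6E-K\le6(\mathcal H-\mathcal H_*)<0,
$$

and the solution collapses.

The second case occurs for every $N$. Indeed, a datum with particle numbers $N$ and $P<0$ can be built as in Sec. 4.1. Its concentrated dilates have $\mathcal H<0$, which forces $K>\Theta^{-2}>6\mathcal H_*$.

## 6. Collapse rates at the threshold

In this section $D=2$ and $N$ is critical and irreducible.

### 6.1. The two alternatives

Let $\psi$ have particle numbers $N$ and collapse as $t\downarrow0$.

*Step 1. Concentration.* The quantities $E$ and $\mathcal I$ are bounded, while $K(\psi(t_n))\to\infty$ for some $t_n\downarrow0$. By (G3) we may assume $|\psi_k(t_n)|^2\rightharpoonup N_k\delta_{x_0}$. Translate so that $x_0=0$.

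The function $\phi=\min(|x|,\rho)^2$ satisfies $|\nabla\phi|^2\le4\phi$. By (3) and (5), $(\int\phi|\psi_k|^2)^{1/2}$ is Lipschitz in $t$, uniformly in $\rho$. Integrate from $t_n$, let $n\to\infty$, and then let $\rho\to\infty$. This gives $\|x\psi(t)\|\le Ct$.

It follows that $\mathcal C(t,\psi)\to0$. By (8) and (9), $|\dot{\mathcal C}|\le Ct\sqrt{\mathcal C}$, so $\mathcal C\le Ct^4$. Define $v$ from $\Phi=\psi$. Then

$$
E(v)\le Ct^4,\qquad \mathcal I(v)\le C,\qquad \Big|\frac d{dt}\int\phi|v_k|^2\Big|\le C\|v_k\nabla\phi\|, \tag{17}
$$

where the last bound is (10).

*Step 2. The alternatives.* Suppose first that $K(v)$ is bounded along some sequence $t\downarrow0$. Along a subsequence, $v^\sharp$ converges in $L^2\cap L^4$ and weakly in $H^1$ to some $Q$. This limit has particle numbers $N$ and $E(Q)\le0$, so it is a ground state. By (17), $\mathrm d(v(t),Q)\le Ct$ for all small $t$. Then (G4) gives $v^\sharp(t)\to Q$ in $H^1$ and $t^2K(\psi(t))\to K(Q)$.

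Otherwise $K(v(t))\to\infty$. By (G3), the densities of $v$ concentrate at a point $a$ along a sequence. Repeat the argument of Step 1, using (17) with $\phi=\min(|y-a|,\rho)^2$. We get $\|(y-a)v\|\le Ct$, that is,

$$
\|(x-at)\psi(t)\|\le Ct^2. \tag{18}
$$

The uncertainty principle then gives $K(\psi(t))\ge ct^{-4}$.

*Step 3. Excluding (18).* Assume (18) and use the variables of Sec. 2.2. Both $X$ and $\dot X$ are bounded, and $\sigma\le Ct^2$.

For $f\in\mathcal A(N)$ and real phases $\theta_k$, (5) implies

$$
E\big((e^{i\theta_k}f_k)_k\big)\le2E(f)+\sum_k\lambda_k\|f_k\nabla\theta_k\|^2 .
$$

Take $f=\tilde\psi$ and $\lambda_k\theta_k=|x|^2/(2t)-a\cdot x$. The left side is then the energy of a boost of $\psi$. Hence

$$
e\le2t^{-2}E(v)+Ct^{-2}\|(x-at)\psi\|^2\le Ct^2 .
$$

Suppose the mixture is attractive. By (12), $|R(u)|+|W|\le C\sigma^2\sqrt e$. For small $t$, the quantity $Y=e+\sigma^2+W$ is therefore comparable to $e+\sigma^2$. By (6) and (7), $|\dot Y|\le CY$. Since $Y\to0$ as $t\downarrow0$, we get $Y\equiv0$. This contradicts $\sigma>0$.

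Suppose instead that the function $\lambda_k\nabla V_k$ does not depend on $k$. Since $\sum R_k(u)/\lambda_k=0$, (6) gives $|\dot e|\le C\sigma\sqrt e$. The same argument then applies to $Y=e+\sigma^2$.

In view of (A1), we have obtained the following classification.

**Theorem 3.** *Let $N$ be critical and irreducible. Let $\psi$ have particle numbers $N$ and collapse as $t\downarrow0$. There is a point $x_0$ with $\|(x-x_0)\psi(t)\|\le Ct$, and exactly one of the following holds.*

*(a) For some ground state $Q$, $t\psi^\sharp(t,x_0+t\,\cdot)\to Q$ in $H^1$ and $t^2K(\psi(t))\to K(Q)$.*

*(b) $\|\nabla\psi(t)\|\ge ct^{-2}$ for small $t$.*

*If $\lambda_k\nabla V_k$ is independent of $k$, only (a) occurs. If the mixture is attractive, every critical $N$ is irreducible and only (a) occurs, whatever the traps.*

**Remark.** For two species, Theorems 1–3 give the following picture.

If $g_{12}<0$, every threshold collapse involves both species and has rate $t^{-1}$.

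If $g_{12}\ge0$, then $\kappa(N)=\max_k\max(-g_{kk},0)N_k/(\lambda_kN_c)$, where $N_c$ is the Townes mass defined in Sec. 6.2. At threshold, one species can collapse while the other converges in $\Sigma$.

The boson–fermion model of [7] with $g_{BF}<0$ is attractive in our sense. Replacing its $M_F$ orbitals $\phi_j$ by $(\sum|\phi_j|^2)^{1/2}$ preserves $P$ and does not increase $K$, with equality for identical nonnegative orbitals. So its threshold is that of two species with numbers $(N_B,M_F)$. As in [7], the orbitals are normalized but not required to be orthogonal. For orthonormal orbitals, we claim only that $\kappa<1$ is sufficient for global existence.

### 6.2. Fast collapse

Suppose that a ground state $Q$ and a point $x_0$ satisfy

$$
\sum_k\lambda_k^{-1}R_k(Q)=0,\qquad \sum_k\nabla V_k(x_0)\cdot R_k(Q)\ne0. \tag{19}
$$

Thus $Q$ has a dipole moment on which the traps can act. Translate so that $x_0=0$. Dilating $Q$, and replacing it by $Q(-x)$ if necessary, we may assume

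$$
\mathcal I(Q)=1,\qquad \gamma:=-\sum_k\nabla V_k(0)\cdot R_k(Q)>0 .
$$

For small $\varepsilon>0$, solve (1) with

$$
\psi_k^\varepsilon(0)=\varepsilon^{-1}Q_k(x/\varepsilon)\,e^{ib|x|^2/(2\lambda_k)},\qquad b=\sqrt{2\gamma/\varepsilon}.
$$

In the notation of Sec. 2.2, at $t=0$ we have

$$
X=\dot X=0,\qquad\sigma=\varepsilon,\qquad\dot\sigma=\sqrt{2\gamma\varepsilon},\qquad e=-W=\gamma\varepsilon .
$$

*Step 1. The width.* Let $\sigma_0$ be small, and consider the maximal interval on which

$$
\sigma\le\sigma_0,\qquad e\le1,\qquad\dot\sigma\ge\sqrt{\gamma\sigma}. \tag{20}
$$

Its length is at most $2\sqrt{\sigma_0/\gamma}\le1$. By (4), $|\ddot X|\le C(1+|X|+\sigma)$. So $|\dot X|\le C$ and $|X|\le Ct^2$.

Put $h=e+W$. Then $h(0)=0$, and (7) gives $|\dot h|\le C\sigma\le C\sqrt\sigma\,\dot\sigma$. Therefore $|h|\le C\sigma^{3/2}$ and $e=h-W\le C\sigma$. By (6),

$$
(\sigma^2)''=6e-2h+O(\sigma^2)\ge3\dot\sigma^2-C\sigma^{3/2}.
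$$

Consequently

$$
\frac d{dt}\frac{\dot\sigma^2}{\sigma}=\frac{\dot\sigma}{\sigma^2}\big(2\sigma\ddot\sigma-\dot\sigma^2\big)\ge-C\frac{\dot\sigma}{\sqrt\sigma},
\qquad\text{so}\qquad \frac{\dot\sigma^2}\sigma\ge2\gamma-C\sqrt\sigma .
$$

For small $\sigma_0$, the last two conditions in (20) are strictly improved. Moreover $\gamma\sigma\le\dot\sigma^2\le2e\le C\sigma$. It follows that

$$
c(\sqrt\varepsilon+t)^2\le\sigma\le C(\sqrt\varepsilon+t)^2,\qquad -W=e-h\ge\gamma\sigma/4 .
$$

*Step 2. The dipole prevents further concentration.* The function $w=\sigma u(t,\sigma\,\cdot)$ has particle numbers $N$ and satisfies

$$
\mathcal I(w)=1,\qquad E(w)\le1,\qquad\sum_kR_k(w)/\lambda_k=0,\qquad|R(w)|\ge c .
$$

The set of all such $w$ is bounded in $H^1$. Otherwise (G3) would give $R_k\to N_ka$ along a sequence. The third condition would force $a=0$, contradicting the fourth.

So $K(\psi^\varepsilon)=K(u)+m|\dot X|^2\le C\sigma^{-2}$, and the solution exists until $\sigma=\sigma_0$. On an interval $[0,\tau]$ independent of $\varepsilon$, we have

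$$
K(\psi^\varepsilon)\le C(\sqrt\varepsilon+t)^{-4},\qquad\|x\psi^\varepsilon\|\le C(\sqrt\varepsilon+t)^2 .
$$

Let $\varepsilon\to0$ as in Step 5 of Sec. 4.2. The limit has particle numbers $N$, $K\le Ct^{-4}$ and $\|x\psi\|\le Ct^2$. The uncertainty principle supplies the matching lower bound on $K$.

**Theorem 4.** *Let $N$ be critical and irreducible, and let (19) hold. Then (1) has a solution with particle numbers $N$ that collapses at $x_0$ as $t\downarrow0$, with*

$$
ct^{-2}\le\|\nabla\psi(t)\|\le Ct^{-2}.
$$

It remains to show that these hypotheses can be met.

**Example.** Let $q$ be the Townes soliton, the positive radial solution of $\frac12\Delta q-q+q^3=0$. It is decreasing and decays exponentially. Put

$$
N_c=\|q\|^2,\qquad A=\|q\|_{L^4}^4,\qquad B=N_c\,q(0)^2,\qquad q_{\ell,a}=\ell^{-1}q\big((\cdot-a)/\ell\big).
$$

By [1,28], $\|f\|_{L^4}^4\le\|\nabla f\|^2$ whenever $\|f\|^2\le N_c$. The nonzero nonnegative cases of equality are exactly the $q_{\ell,a}$.

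Take $M=3$, $\lambda_k=1$, $N=(N_c,N_c,N_c)$ and

$$
g=-\mathrm{Id}+\varepsilon\Gamma,\qquad
\Gamma=\begin{pmatrix}\alpha&B/A&-1\\ B/A&\alpha&-1\\-1&-1&\eta\end{pmatrix},\qquad \alpha>0,\quad\eta\ge\eta_0:=3B/A .
$$

So species 1 and 2 repel each other, and both are attracted to species 3. Write $O_{kl}=\int|u_k|^2|u_l|^2$. Then

$$
2E=\sum_k\big(\|\nabla u_k\|^2-O_{kk}\big)+\varepsilon P_\Gamma,
$$

$$
P_\Gamma=\alpha(O_{11}+O_{22})+\eta O_{33}+\tfrac{2B}AO_{12}-2O_{13}-2O_{23}.
$$

For a *Townes triple* $u_k=q_{\ell_k,a_k}$, the first sum vanishes, and

$$
O_{kk}=A\ell_k^{-2},\qquad O_{kl}\le B\min(\ell_k^{-2},\ell_l^{-2}). \tag{21}
$$

*Step 1. Choice of $\alpha$ and $\eta$.* Take $\ell_3=1$, $a_3=0$, $a_1=-a_2\ne0$ small, and $\ell_1=\ell_2\to0$. Then $O_{12}\to0$, while $O_{13}$ and $O_{23}$ tend to $N_cq(a_1)^2$, which is close to $B$. Since $\eta_0A=3B<4B$, we can fix such a triple, and then a small $\alpha$, so that $P_\Gamma<0$ for $\eta=\eta_0$. For this $\eta$, $\kappa(N)>1$.

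For $\eta=\eta_0+2/\alpha$ the matrix $\Gamma$ is copositive, so $\kappa(N)\le1$. By the Gagliardo–Nirenberg inequality, $\kappa$ is Lipschitz in $g$. For each $\varepsilon>0$ we can therefore choose $\eta=\eta_\varepsilon\in[\eta_0,\eta_0+2/\alpha]$ with $\kappa(N)=1$.

*Step 2. Townes triples with $a_1=a_2$ have $P_\Gamma>0$.* By symmetry assume $\ell_1\le\ell_2$. Since $q$ is decreasing,

$$
O_{12}=\ell_2^{-2}\int q(y)^2q(\ell_1y/\ell_2)^2\,dy\ge A\ell_2^{-2}.
$$

By (21), $\frac BAO_{12}\ge O_{23}$ and $2O_{13}<\eta O_{33}$. The claim follows.

*Step 3. For small $\varepsilon$, every ground state has three nonzero components and $R_1\ne R_2$.* Suppose this fails for ground states $Q^\varepsilon$ along a sequence $\varepsilon\to0$. Normalize $K(Q^\varepsilon)=1$, and pass to a subsequence on which $\eta_\varepsilon$ and all $O_{kl}$ converge.

From $E(Q^\varepsilon)=0$ we get $P_\Gamma(Q^\varepsilon)\le0$ and $\|\nabla Q_k^\varepsilon\|^2-O_{kk}\to0$. In particular $\sum O_{kk}\to1$. Apply (G2) with $M=1$ to each component. Along a further subsequence, each one either tends to zero in $L^4$ or, after translation, converges in $H^1$ to some $q_{\ell_k,0}$. In all cases,

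$$
\lim O_{k3}\le\tfrac BA\lim O_{33}\qquad(k=1,2).
$$

If $O_{13}$ or $O_{23}$ tended to zero, we would have

$$
\lim P_\Gamma\ge\lim\big[\alpha(O_{11}+O_{22})+\tfrac BAO_{33}\big]>0,
$$

which is impossible. So all three components survive and stay at bounded distances from one another. After a common translation and a last extraction, $Q^\varepsilon$ converges in $H^1$ to a Townes triple with $P_\Gamma\le0$. By Step 2, $a_1\ne a_2$.

In (11) we have $\mu_k^\varepsilon\to\ell_k^{-2}>0$. So $Q^\varepsilon$ converges in $H^2$, hence uniformly. The comparison principle then gives exponential decay uniformly in $\varepsilon$. Therefore $R_k(Q^\varepsilon)\to N_ca_k$, and $R_1\ne R_2$ for small $\varepsilon$. This contradicts the choice of $Q^\varepsilon$.

*Step 4. The traps.* Fix such an $\varepsilon$, so that $N$ is critical and irreducible. Take $V_k=\frac12\omega_k^2|x|^2$ with $\omega_1^2\ne\omega_2^2$ and $2\omega_3^2=\omega_1^2+\omega_2^2$. Translate a ground state so that $\sum R_k=0$. Then

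$$
\sum_k\nabla V_k(x_0)\cdot R_k=\tfrac12(\omega_1^2-\omega_2^2)\;x_0\cdot(R_1-R_2).
$$

For any $x_0\ne0$, a rotation of the ground state makes this nonzero, so (19) holds. At every point other than the center of the traps, this mixture therefore has threshold collapses of both kinds: with rate $t^{-1}$ by Theorem 1, and with rate $t^{-2}$ by Theorem 4.

## 7. Conclusions

In two dimensions, the gap between the known sufficient conditions for collapse and for global existence in (1) is closed at the level of particle numbers. Collapse is possible exactly when $\kappa(N)\ge1$, for any number of species, any dispersions and any symmetric couplings.

The traps do not move this threshold, but they can change the collapse that takes place on it. Attractive mixtures keep the scalar rate $t^{-1}$. With couplings of both signs, a ground state may carry a dipole moment, and unequal traps then produce the rate $t^{-2}$. On the irreducible part of the threshold, no rate between these two is possible.

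We have not addressed the uniqueness of threshold solutions, the asymptotics of their phases, or the classification of rates when $N$ is reducible.
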